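\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Vector}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Conj}{Conj}

\title[Triangulation independence of the Ptolemy variety]{A short proof of triangulation independence for the refined Ptolemy variety}
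\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Ptolemy variety of Goerner and Zickert is built from an ideal triangulation of a compact $3$-manifold. They showed that it is the geometric quotient of the variety of decorated boundary-unipotent $\SL(2,\C)$-representations that are not totally degenerate, so that it depends only on the manifold. We give a short, self-contained proof of this theorem. We recover a decoration from its coordinates by carrying vectors in $\C^2$ across faces with Cramer's rule. No cocycles are needed, and all degeneracy types are treated at once. The proof trivializes the quotient map over explicit affine open sets, and it works over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Garoufalidis, Thurston and Zickert~\cite{GTZ} attached a Ptolemy variety $P(\T)$ to each ideal triangulation $\T$ of a compact $3$-manifold $M$. It has a nonzero coordinate for every edge and a quadratic equation for every simplex, and its points give decorated boundary-unipotent representations $\pi_1(M)\to\SL(2,\C)$. A decorated representation is missed as soon as one of its coordinates vanishes, and whether this happens depends on $\T$.

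Goerner and Zickert~\cite{GZ} removed this dependence by adding a stratum for each pattern of vanishing coordinates. Their main theorem identifies the resulting variety $\overline P(\T)$ with a quotient that is defined without a triangulation. Our purpose is to give a simpler proof of that theorem.

\subsection{Motivation: developing maps}
The classical way to obtain a representation from a solution of Thurston's gluing equations is to develop it~\cite{Thurston,Yoshida,SegermanTillmann}. One places a simplex of the universal cover with its vertices in $\C P^1$, and each face then determines the position of the next simplex. The gluing equations say that this process closes up around every edge. Coincident vertices obstruct the process, and Segerman~\cite{Segerman} uses Laurent series to develop through them.

With vectors in $\C^2$ in place of points in $\C P^1$, two independent vectors on a face already determine the next simplex. The classical argument therefore survives when one side of a face has coordinate zero. This observation is the basis of our proof.

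\subsection{Statement of results}
Let $M$ be a compact, connected, orientable $3$-manifold with $\partial M\neq\emptyset$. Let $R$ be the variety of decorated boundary-unipotent representations $\pi_1(M)\to\SL(2,\C)$ that are not totally degenerate. Here a decoration is a $P$-decoration in the sense of~\cite{GZ}. The definitions of $R$ and $\overline P(\T)$ are recalled in Sections~\ref{sec:Decorations} and~\ref{sec:Invariant}.

\begin{theorem}[{Goerner--Zickert~\cite[Thm.~1.1]{GZ}}]\label{thm:Main}
The action of $\SL(2,\C)$ on $R$ by conjugation admits a geometric quotient. For every ideal triangulation $\T$ of $M$, the Ptolemy coordinates induce an isomorphism of varieties
\begin{equation}
R\big/\Conj\;\cong\;\overline P(\T).
\end{equation}
Hence $\overline P(\T)$ does not depend on $\T$. It contains $P(\T)$ as a Zariski open subvariety.
\end{theorem}

The defining equations need not generate radical ideals. The same proof keeps track of the nilpotents, and gives the following more precise statement.

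\begin{theorem}\label{thm:Bundle}
The map $R\to\overline P(\T)$ is a Zariski locally trivial principal $\SL(2)$-bundle over a quasi-affine base. This statement, the independence of $\T$, and the openness of $P(\T)$ all hold for the corresponding schemes over $\Z$.
\end{theorem}

\begin{remark}
The paper~\cite{GZ} also treats variants of $\overline P(\T)$ for $\PSL(2,\C)$ and for representations that are not boundary-unipotent. We do not discuss these.
\end{remark}

\subsection{The proof: an overview}
The only earlier proof that we know is the original one. It starts from the correspondence of~\cite{GTZ} between generic decorations and matrix-valued cocycles on truncated simplices. Near an edge with coordinate zero the cocycle is no longer unique. Goerner and Zickert therefore introduce Bruhat cocycles modulo coboundaries, construct a cocycle on $M$ with these edges drilled out, and extend it over the drilled cylinders. This gives a bijection for each stratum. A separate argument then shows that the strata form a variety.

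We make two changes. First, we develop vectors instead of labeling edges by matrices. Each new vector is uniquely determined, so there are no coboundaries and nothing has to be drilled. Second, the development never uses that a coordinate \emph{is} zero, only that certain others are not. It therefore applies to a whole open subset of $R$, which it identifies with a product $\SL(2,\C)\times U$ (Proposition~\ref{prop:Product}). The bijection, the variety structure and the quotient property all follow from this one isomorphism. No result of~\cite{GZ} or~\cite{GTZ} is assumed, and no invariant theory is used.

Several ingredients are not ours. The edge relations and the use of 2-3 moves are part of the definition of $\overline P(\T)$ in~\cite{GZ}. The reading of an edge relation as a holonomy condition, a telescoping sum like~\eqref{eq:Telescope}, and the affine sets $U$ also appear there. Determinants of vectors as coordinates go back to Penner's $\lambda$-lengths~\cite{Penner} and to Fock and Goncharov~\cite{FG}; see also~\cite{GTZ,Mathews}. The terms of an edge relation are the analogues of Penner's $h$-lengths. For a related invariant-theoretic result see Muller and Samuelson~\cite{MS}, who present the ring of invariant functions on decorated $\SL(2,\C)$-local systems.

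\section{Decorations and Ptolemy coordinates}\label{sec:Decorations}

Write $\Gamma=\pi_1(M)$ and $G=\SL(2,\C)$. Varieties may be reducible or empty.

\subsection{Triangulations}
An \emph{ideal triangulation} $\T$ of $M$ consists of finitely many tetrahedra, called \emph{simplices}, with their faces glued in pairs, such that deleting small open neighborhoods of the vertices leaves $M$. We always count with multiplicity. Thus a simplex has four \emph{corners} and a face has three \emph{sides}, even if the gluing identifies some of them.

Let $\widetilde\T$ be the lift of $\T$ to the universal cover $\widetilde M$. Its vertex set is the $\Gamma$-set $I=\pi_0(\partial\widetilde M)$, which does not depend on $\T$. The \emph{dual complex} of $\widetilde\T$ has a $0$-cell for each simplex, a $1$-cell for each face and a $2$-cell for each edge. Pushing away from the boundary gives a deformation retraction of $\widetilde M$ onto it, so it is connected and simply connected.

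\subsection{Decorations}
Let $P\subset G$ be the stabilizer of $\Vector10$. We identify $G/P$ with $\C^2\setminus\{0\}$ by $gP\mapsto g\Vector10$.

\begin{definition}
A \emph{decorated representation} is a pair $(\rho,v)$, where $\rho\colon\Gamma\to G$ is a homomorphism and $v\colon I\to\C^2\setminus\{0\}$ satisfies $v(\gamma p)=\rho(\gamma)v(p)$ for all $\gamma\in\Gamma$ and $p\in I$. The \emph{conjugation action} of $G$ is $g(\rho,v)=(g\rho g^{-1},gv)$.
\end{definition}

The peripheral subgroups of $\Gamma$ are the stabilizers of the points of $I$. So $\rho$ takes each of them into a conjugate of $P$; that is, $\rho$ is \emph{boundary-unipotent}.

Choose $m$ generators of $\Gamma$ and representatives of the $n$ orbits in $I$. Evaluation at these makes the set of decorated representations a closed subvariety of $G^m\times(\C^2\setminus\{0\})^n$. A map into this variety is regular exactly when all $\rho(\gamma)$ and all $v(p)$ are regular, so the choices do not matter.

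\begin{definition}
A \emph{virtual edge} is a $\Gamma$-orbit $e$ of pairs $(p,q)\in I\times I$. Its \emph{Ptolemy coordinate} is the $G$-invariant regular function
\begin{equation}
c_e(\rho,v)=\det\big(v(p),v(q)\big).
\end{equation}
An oriented edge of a triangulation gives a virtual edge through the endpoints of a lift. We call $(\rho,v)$ \emph{totally degenerate} if $c_e(\rho,v)=0$ for every edge $e$ of $\T$.
\end{definition}

The $1$-skeleton of $\widetilde\T$ is connected, so $(\rho,v)$ is totally degenerate if and only if $v(I)$ lies in a line. The remaining decorated representations thus form an open subvariety $R$ that is independent of $\T$.

\subsection{Geometric quotients}\label{sec:Quotients}
A \emph{geometric quotient} of $R$ is an open surjective morphism $f\colon R\to Y$ whose fibers are the $G$-orbits, such that for each open $Y'\subset Y$ pullback identifies the regular functions on $Y'$ with the invariant regular functions on $f^{-1}(Y')$. These conditions prescribe the points, the topology and the functions of $Y$, so they determine $Y$ up to canonical isomorphism. They are local on $Y$, and they hold for a projection $G\times U\to U$.

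\section{Transitive edge sets and the edge relations}\label{sec:Transitive}

This section sets up the data from which $\overline P(\T)$ is defined in~\cite{GZ}. Let $\cS$ be an ideal triangulation of $M$.

\subsection{Transitive edge sets}
\begin{definition}
A set $F$ of edges of $\cS$ is \emph{transitive} if no face has exactly two sides in $F$, and \emph{proper} if it omits some edge. A face or simplex is \emph{degenerate} if all its edges lie in $F$. We call $F$ \emph{sparse} if every face has at most one side in $F$. A decorated representation has \emph{type} $(\cS,F)$ if $F$ is the set of edges of $\cS$ on which its Ptolemy coordinates vanish.
\end{definition}

The sparse sets are those called non-degenerate or edge-degenerate in~\cite{GZ}.

A \emph{2-3 move} replaces two distinct simplices $0123$ and $0'123$, glued along the face $123$, by three simplices around a new edge $00'$. All old edges are kept. A \emph{descendant} of $(\cS,F)$ is the new triangulation together with a transitive set that agrees with $F$ on the old edges.

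Start with the list of all pairs $(\T,E)$ with $E$ proper and transitive. As long as some pair on the list has a degenerate face on a non-degenerate simplex, perform a 2-3 move at such a face and replace the pair by its descendants.

\begin{lemma}\label{lem:Moves}
These moves are possible, and the process ends with a finite list $\cL$ of pairs $(\cS,F)$ with $F$ sparse. Each point of $R$ has type $(\cS,F)$ for exactly one pair in $\cL$.
\end{lemma}

\begin{proof}
Let $123$ be a degenerate face of a non-degenerate simplex $0123$. By transitivity, none of $01$, $02$, $03$ is in $F$. The simplex therefore has no other degenerate face, so $123$ is glued to a different simplex and the move is possible. The move deletes the face $123$, and the new faces $00'1$, $00'2$, $00'3$ are non-degenerate. So each of the at most two descendants is proper and has one degenerate face fewer, and the process ends.

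At the end, every degenerate face has degenerate simplices on both sides. If there were such a face, then by connectedness all simplices would be degenerate, contrary to properness. Hence $F$ is sparse.

Proportionality of nonzero vectors is an equivalence relation. So in any triangulation, the edges on which a given point of $R$ has coordinate zero form a proper transitive set. The last assertion therefore holds for the initial list and is preserved by each replacement.
\end{proof}

\subsection{The equations}
Let $F$ be sparse. An \emph{assignment} on $(\cS,F)$ is a complex function $c$ on the oriented edges of $\cS$ that changes sign when an edge is reversed and is nonzero outside $F$. On $F$ it may or may not vanish. The \emph{Ptolemy relation} of a simplex with corners $0,1,2,3$ is
\begin{equation}\label{eq:Ptolemy}
c_{01}c_{23}-c_{02}c_{13}+c_{03}c_{12}=0.
\end{equation}
Renumbering the corners changes the left side at most by a sign.

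Let $\Delta_0,\dots,\Delta_{N-1},\Delta_N=\Delta_0$ be the simplices met in going once around an edge $e$. Number their corners so that $e$ is $01$ in each, and the face $013$ of $\Delta_k$ is glued to the face $012$ of $\Delta_{k+1}$ in this order. Write $c_{ij,k}$ for the values of $c$ on $\Delta_k$. For $e\in F$, the \emph{edge relation} is
\begin{equation}\label{eq:Edge}
\sum_{k=0}^{N-1}\frac{c_{23,k}}{c_{02,k}\,c_{03,k}}=0.
\end{equation}
The edges in the denominators share a face with $e$, so they are not in $F$.

\begin{definition}\label{def:U}
Let $U(\cS,F)$ be the affine variety of assignments that satisfy~\eqref{eq:Ptolemy} for all simplices and~\eqref{eq:Edge} for all $e\in F$. Let $P(\cS,F)\subset U(\cS,F)$ be the subvariety where $c$ vanishes on $F$. The \emph{Ptolemy variety} of $\T$ is $P(\T)=P(\T,\emptyset)=U(\T,\emptyset)$.
\end{definition}

\section{Recovering a decoration from its coordinates}\label{sec:Recover}

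Fix a pair $(\cS,F)$ with $F$ sparse and an assignment $c$ on it, and lift $c$ to $\widetilde\cS$. A \emph{realization} of a face or simplex is a choice of a vector $v_i\in\C^2$ at each corner such that $\det(v_i,v_j)=c_{ij}$ for $i\neq j$.

\subsection{Crossing a face}
\begin{lemma}\label{lem:Cramer}
Consider a face $012$ or a simplex $0123$, and vectors $v_0,v_1$ with $\det(v_0,v_1)=c_{01}\neq0$. The only possible extension to a realization is given by
\begin{equation}\label{eq:Cramer}
v_k=\frac{c_{k1}v_0+c_{0k}v_1}{c_{01}},\qquad k\geq2.
\end{equation}
For a face this is always a realization. For a simplex it is one if and only if~\eqref{eq:Ptolemy} holds.
\end{lemma}

\begin{proof}
Since $v_0,v_1$ is a basis, \eqref{eq:Cramer} is the unique solution of $\det(v_0,v_k)=c_{0k}$ and $\det(v_k,v_1)=c_{k1}$. For a simplex the one remaining condition is $\det(v_2,v_3)=c_{23}$, and~\eqref{eq:Cramer} gives $\det(v_2,v_3)=(c_{02}c_{13}-c_{03}c_{12})/c_{01}$.
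\end{proof}

Suppose that $c$ satisfies the Ptolemy relations. Every corner of a face lies on a side that is not in $F$, and $G$ acts simply transitively on the pairs of vectors with a given nonzero determinant. Lemma~\ref{lem:Cramer} therefore gives two facts.
\begin{enumerate}[label=(\alph*)]
\item\label{it:Transitive} Every simplex has a realization. Its realizations consist of nonzero vectors, and $G$ acts simply transitively on them.
\item\label{it:Continue} A realization of a face extends uniquely to the simplex on either side.
\end{enumerate}
By~\ref{it:Continue} we can \emph{continue} a realization of a simplex across any of its faces. Continuation commutes with $G$, and crossing back undoes it.

\subsection{Going around an edge}
\begin{lemma}\label{lem:Around}
Suppose that $c$ satisfies the Ptolemy relations, and continue a realization once around an edge $e$. If $e\notin F$, it returns to itself. If $e\in F$, it returns to itself if and only if~\eqref{eq:Edge} holds.
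\end{lemma}

\begin{proof}
The vectors $v_0,v_1$ at the ends of $e$ never change. If $e\notin F$, they determine the realization by Lemma~\ref{lem:Cramer}.

Let $e\in F$, and let $w_k$ and $w_{k+1}$ be the vectors obtained at the corners $2$ and $3$ of $\Delta_k$, for $0\leq k<N$. By~\ref{it:Continue}, the realization returns to itself if and only if $w_N=w_0$. Acting by $G$, we may assume that $v_0=\Vector10$. The second entry of $w_k$ is then $y_k=\det(v_0,w_k)=c_{02,k}$, which is nonzero, and $y_N=y_0$. Write $w_k=y_k\Vector{z_k}{1}$. Then
\begin{equation}\label{eq:Telescope}
\sum_{k=0}^{N-1}\frac{c_{23,k}}{c_{02,k}\,c_{03,k}}
=\sum_{k=0}^{N-1}\frac{\det(w_k,w_{k+1})}{y_k\,y_{k+1}}
=\sum_{k=0}^{N-1}(z_k-z_{k+1})=z_0-z_N,
\end{equation}
which vanishes exactly when $w_N=w_0$.
\end{proof}

In particular, it does not matter which end of $e$ is labeled $0$ in Definition~\ref{def:U}.

\subsection{The product decomposition}
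Let $R(\cS,F)\subset R$ be the open set where $c_e\neq0$ for every edge $e$ of $\cS$ outside $F$.

\begin{proposition}\label{prop:Product}
The Ptolemy coordinates of the edges of $\cS$ define a map $R(\cS,F)\to U(\cS,F)$. It has a regular section $s$, and
\begin{equation}\label{eq:Product}
G\times U(\cS,F)\to R(\cS,F),\qquad (g,c)\mapsto g\,s(c),
\end{equation}
is an isomorphism of varieties.
\end{proposition}

\begin{proof}
Let $(\rho,v)\in R(\cS,F)$ have coordinates $c$. Then $v$ gives realizations of all simplices of $\widetilde\cS$, and these agree on faces. So $c$ satisfies the Ptolemy relations by Lemma~\ref{lem:Cramer} and the edge relations by Lemma~\ref{lem:Around}.

Conversely, let $c\in U(\cS,F)$. Call a map $v\colon I\to\C^2\setminus\{0\}$ a \emph{development} of $c$ if it realizes every simplex of $\widetilde\cS$. Fix a simplex $\Delta$ of $\widetilde\cS$, and continue a realization of $\Delta$ along edge paths in the dual complex. Continuation around each $2$-cell is trivial by Lemma~\ref{lem:Around}, and the complex is simply connected, so the result depends only on the end of the path. We obtain realizations of all simplices that agree on faces. Any two corners at a vertex $p\in I$ are linked by a chain of face gluings, because the boundary component $p$ is connected. They therefore carry the same vector. Thus each realization of $\Delta$ extends to a unique development, and by~\ref{it:Transitive} the group $G$ acts simply transitively on the developments of $c$.

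If $v$ is a development and $\gamma\in\Gamma$, then $v\circ\gamma$ is a development too, since the lift of $c$ is $\Gamma$-invariant. Hence $v\circ\gamma=\rho(\gamma)v$ for a unique $\rho(\gamma)\in G$, and uniqueness makes $\rho$ a homomorphism. So the developments of $c$ are the same as the decorated representations with coordinates $c$.

Number the corners of $\Delta$ so that $01$ does not lie over $F$, and let $p,q\in I$ be the vertices at the corners $0,1$. Define $s(c)=(\rho,v)$ to be the development with
\begin{equation}
v(p)=\Vector10,\qquad v(q)=\Vector{0}{c_{01}}.
\end{equation}
Each value of $v$ is obtained by applying~\eqref{eq:Cramer} along a path that does not depend on $c$, dividing only by coordinates of edges outside $F$. The matrix $\rho(\gamma)$ has columns $v(\gamma p)$ and $v(\gamma q)/c_{01}$. Hence $s$ is regular. The inverse of~\eqref{eq:Product} sends $(\rho,v)$ to $(g,c)$, where $c$ is given by the Ptolemy coordinates and $g$ has columns $v(p)$ and $v(q)/c_{01}$. This map is regular as well.
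\end{proof}

\section{The invariant Ptolemy variety}\label{sec:Invariant}

Let $\cL$ be a list obtained from $\T$ as in Lemma~\ref{lem:Moves}. Let $W$ be any finite set of virtual edges that includes the oriented edges of all triangulations in $\cL$, and let $c_W\colon R\to\C^W$ be the map given by the Ptolemy coordinates. For $(\cS,F)\in\cL$ put
\begin{equation}
\phi_{\cS,F}=c_W\circ s\colon U(\cS,F)\to\C^W.
\end{equation}
This map keeps the coordinates of the edges of $\cS$ and computes the others by~\eqref{eq:Cramer}. It does not depend on the choice of $s$, because $c_W$ is $G$-invariant.

\begin{definition}\label{def:Invariant}
The \emph{refined}, or \emph{invariant}, \emph{Ptolemy variety} is
\begin{equation}
\overline P(\T)=\bigcup_{(\cS,F)\in\cL}\phi_{\cS,F}\big(P(\cS,F)\big)\;\subset\;\C^W.
\end{equation}
\end{definition}

\begin{remark}
This is the variety of~\cite{GZ}. The presentation there differs in three ways.
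\begin{enumerate}[label=(\roman*)]
\item The moves are made in a particular order: first between a degenerate and a non-degenerate simplex, and then at all remaining degenerate faces. The latter moves involve disjoint pairs of simplices, so they can be made one at a time. This is one way to run our process.
\item The coordinate of a virtual edge $(p,q)$ is read off from a product of cocycle labels along a path from $p$ to $q$. That product has the form $g^{-1}h$, where $gP$ and $hP$ decorate $p$ and $q$, and its lower left entry is $\det(v(p),v(q))$. So the strata are embedded by the same maps.
\item The union is first formed using all virtual edges, and then projected to a finite $W$. Each further coordinate is an invariant regular function on $R$, hence a regular function on $\overline P(\T)$ by the proof below. Adding these coordinates does not change the variety.
\end{enumerate}
\end{remark}

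\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By definition $\overline P(\T)\subset c_W(R)$. Conversely, a point of $R$ has some type $(\cS,F)\in\cL$ by Lemma~\ref{lem:Moves}, so by Proposition~\ref{prop:Product} it is conjugate to $s(c)$ for some $c\in P(\cS,F)$. Hence $\overline P(\T)=c_W(R)$.

Fix $(\cS,F)\in\cL$ and write $U=U(\cS,F)$ and $\phi=\phi_{\cS,F}$. Let $O\subset\C^W$ be the open set where the edges of $\cS$ outside $F$ have nonzero coordinates. Then $c_W^{-1}(O)=R(\cS,F)$, so Proposition~\ref{prop:Product} gives
\begin{equation}\label{eq:Chart}
\overline P(\T)\cap O=\phi(U).
\end{equation}
Let $\pi$ be the linear map on $\C^W$ that reads off the coordinates of the oriented edges of $\cS$. Since $\pi\circ\phi$ is the identity on $U$, the map $\phi$ is an isomorphism from $U$ onto
\begin{equation}\label{eq:Graph}
\big\{x\in O\bigm|\pi(x)\in U,\ \phi(\pi(x))=x\big\},
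\end{equation}
which is a closed subvariety of $O$.

By Lemma~\ref{lem:Moves} the sets $O$ cover $\overline P(\T)$. Hence $\overline P(\T)$ is a locally closed subvariety of $\C^W$, and the sets~\eqref{eq:Chart} form an affine open cover of it. Over each of them, Proposition~\ref{prop:Product} identifies $c_W$ with the projection $G\times U\to U$. Therefore $c_W\colon R\to\overline P(\T)$ is a geometric quotient. By uniqueness (Section~\ref{sec:Quotients}), it is independent of $\T$, $\cL$ and $W$.

Finally, the pair $(\T,\emptyset)$ is never replaced, so it belongs to $\cL$. Its open set~\eqref{eq:Chart} is isomorphic to $U(\T,\emptyset)=P(\T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bundle}]
For varieties this was just shown. Now let $R$, $U$ and $O$ denote the schemes over $\Z$ defined by the same equations and open conditions. Section~\ref{sec:Recover} is valid over every commutative ring, if a nonzero number is taken to mean a unit, and a nonzero vector to mean the first column of a matrix in $\SL(2)$. Indeed, we only divided by coordinates of edges outside $F$. So~\eqref{eq:Product} is an isomorphism of schemes. Lemma~\ref{lem:Moves} is valid over every field, so the open subschemes $R(\cS,F)$ with $(\cS,F)\in\cL$ cover $R$.

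As before, $\phi$ identifies $U$ with the closed subscheme~\eqref{eq:Graph} of $O$. Let primes refer to a second pair in $\cL$. The section $s$ maps $\phi^{-1}(O')$ into $R(\cS',F')$, where $c_W$ factors through $\phi'$. So $\phi(U)\cap O'$ is a subscheme of $\phi'(U')\cap O$, and by symmetry the two are equal. The schemes $\phi(U)$ therefore glue to a locally closed subscheme $\overline P(\T)$ of affine space. It contains $P(\T)$ as an open subscheme, and $R$ is a Zariski locally trivial principal bundle over it. Using the local sections, every invariant morphism from $R$ factors uniquely through $\overline P(\T)$. This property does not refer to $\T$, and it determines the scheme.
\end{proof}

\section{An example}

Let $\T$ be the double of a tetrahedron, so that $M$ is $S^3$ with four open balls removed. Then $\Gamma$ is trivial, $I=\{0,1,2,3\}$, and $R$ consists of the quadruples of nonzero vectors that span $\C^2$. The transitive edge sets correspond to the partitions of $I$. Of the $14$ proper ones, $10$ are sparse and $4$ have a degenerate face.

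Take $E=\{12,13,23\}$. The move at $123$ creates an edge $00'$ with both ends at the vertex $0$. Call its coordinate $x$. The three Ptolemy relations read $xc_{12}=xc_{13}=xc_{23}=0$, and impose no condition on $x$ when $c$ vanishes on $E$. However, the edge $12$ now lies in a single simplex, and its edge relation is $x/c_{01}^2=0$. So the descendant in which $x$ must be nonzero contributes nothing.

For the other descendant $(\cS,F)$, the edge relation around $00'$ is
\begin{equation}
\frac{c_{12}}{c_{01}c_{02}}+\frac{c_{23}}{c_{02}c_{03}}+\frac{c_{31}}{c_{03}c_{01}}=0,
\end{equation}
which is~\eqref{eq:Ptolemy} divided by $c_{01}c_{02}c_{03}$. Thus $U(\cS,F)$ is the $5$-dimensional open subset $c_{01}c_{02}c_{03}\neq0$ of the quadric~\eqref{eq:Ptolemy} in $\C^6$, whereas the stratum $P(\cS,F)$ is only $(\C^*)^3$. Altogether, $\overline P(\T)$ is the open subset of this quadric where every vertex lies on an edge with nonzero coordinate.

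\end{document}
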